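# The Largest Feedback Gain of the Discrete Memoryless Multiple Access Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** This report determines how much channel-output feedback can enlarge the capacity region of a $K$-user discrete memoryless multiple access channel (MAC). Thomas proved in 1987 that feedback at most doubles the sum capacity of a Gaussian MAC, and that it multiplies the sum capacity of a general MAC by at most $K$. The factor $K$ is shown here to be the best possible. More generally, the closure of the set of all pairs formed by the capacity regions without and with feedback is characterized: the two regions must be nested and must have the same single-user rates, and there is no other restriction. Up to scale, every such pair is approached by deterministic channels, even if only one transmitter receives feedback and its link erases any fixed fraction of the outputs smaller than one. With binary inputs, an explicit channel has sum capacity $O(\log K)$ without feedback and at least $K/2-O(\log K)$ with feedback.

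**Keywords:** capacity region, multiple access channel, noisy feedback, feedback gain.

## 1 Notation

Sets are written in calligraphic letters, random variables in capital letters, and vectors in bold. Logarithms are to base $2$, and $[K]=\{1,\dots,K\}$. For $\mathcal D\subseteq[K]$, the vector $\mathbf x_{\mathcal D}$ collects the components of $\mathbf x$ indexed by $\mathcal D$, and $\mathbf x_{-i}$ collects all components except the $i$-th. Inequalities between vectors hold componentwise, and $\mathbf 1$ is the all-ones vector.

A *region* is a nonempty compact convex set $\mathcal A\subset\mathbb R_+^K$ such that $\mathbf 0\le\mathbf r'\le\mathbf r$ and $\mathbf r\in\mathcal A$ imply $\mathbf r'\in\mathcal A$. Its single-user rates and its largest sum rate are
$$a_i(\mathcal A)=\max_{\mathbf r\in\mathcal A}r_i,\qquad \sigma(\mathcal A)=\max_{\mathbf r\in\mathcal A}\sum_{i=1}^K r_i .$$
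For $\delta>0$, let
$$\mathcal A^\delta=\{\mathbf r\in\mathbb R_+^K:\ \mathbf r\le\mathbf r'+\delta\mathbf 1\text{ for some }\mathbf r'\in\mathcal A\}.$$
This set is a region. Convergence of regions is in the Hausdorff distance, so $\mathcal A^\delta\to\mathcal A$ as $\delta\to0$.

## 2 Problem Formulation

A MAC with $K\ge2$ users consists of finite input alphabets $\mathcal X_1,\dots,\mathcal X_K$, a finite output alphabet $\mathcal Y$, and a memoryless transition law $W(y|\mathbf x)$. It is *deterministic* if the output is a function of the inputs. Transmitter $i$ holds a message $M_i$, uniform on a finite set $\mathcal M_i$, and the messages are independent. After $n$ channel uses, the receiver estimates all messages from $Y_1,\dots,Y_n$. The probability that some estimate is wrong is denoted by $P_e$.

Feedback is described by a set $\mathcal S\subseteq[K]$ and a number $\varepsilon\in(0,1]$. After channel use $t$, the transmitters in $\mathcal S$ observe a symbol $\widetilde Y_t$, which equals $Y_t$ with probability $\varepsilon$ and is an erasure otherwise. The erasures are independent over time, independent of the messages and the channel noise, and unknown to the receiver. The input $X_{i,t}$ is a function of $(M_i,\widetilde Y_1,\dots,\widetilde Y_{t-1})$ if $i\in\mathcal S$, and of $M_i$ alone otherwise.

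**Definition 1 (Capacity regions).** A vector $\mathbf R\in\mathbb R_+^K$ is achievable if there is a sequence of codes with $n\to\infty$, $P_e\to0$, and $\liminf\frac1n\log|\mathcal M_i|\ge R_i$ for all $i$. The closure of the set of achievable vectors is $\mathcal C_{\mathcal S,\varepsilon}(W)$. The capacity regions without feedback and with perfect feedback are
$$\mathcal C(W)=\mathcal C_{\emptyset,1}(W),\qquad \mathcal C_F(W)=\mathcal C_{[K],1}(W).$$

Both are regions, by time sharing. A transmitter may ignore its feedback, and a code with perfect feedback may imitate the most favorable erasure pattern. Hence
$$\mathcal C(W)\subseteq\mathcal C_{\mathcal S,\varepsilon}(W)\subseteq\mathcal C_F(W).\tag{1}$$
The coding theorem of Ahlswede [1] and Liao [2], in its $K$-user form [3, Ch. 4], gives
$$\sigma(\mathcal C(W))=\max I(\mathbf X;Y),\tag{2}$$
where the maximum is over independent inputs.

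Feedback does not change the single-user rates:
$$a_i(\mathcal C_F(W))=a_i(\mathcal C(W)),\qquad i\in[K].\tag{3}$$
This known extension of Shannon's theorem [4] appears, for two users, in [5]. Its proof is recalled in Appendix B. Summing over $i$ yields Thomas's bound [6],
$$\sigma(\mathcal C_F(W))\le K\,\sigma(\mathcal C(W)).\tag{4}$$

Two questions arise. Can the factor $K$ in (4) be reduced, for instance to the factor two that holds for Gaussian channels? More generally, does any restriction besides (1) and (3) relate the two capacity regions? The next section answers both.

## 3 Main Results

Call a pair of regions $(\mathcal A,\mathcal B)$ *admissible* if
$$\mathcal A\subseteq\mathcal B\qquad\text{and}\qquad a_i(\mathcal A)=a_i(\mathcal B)\ \text{ for all }i\in[K].$$

**Theorem 1.** *Let $\mathcal A,\mathcal B\subset\mathbb R_+^K$ be regions. There is a sequence of $K$-user MACs $W_1,W_2,\dots$ with*
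$$\mathcal C(W_\nu)\to\mathcal A\qquad\text{and}\qquad\mathcal C_F(W_\nu)\to\mathcal B$$
*if and only if $(\mathcal A,\mathcal B)$ is admissible.*

Up to a common scale factor, the same holds for deterministic channels with a single poor feedback link.

**Theorem 2.** *Let $(\mathcal A,\mathcal B)$ be admissible, $\varepsilon\in(0,1]$, and $\delta\in(0,1)$. For every sufficiently large integer $m$ there is a deterministic MAC $W$ such that, for every $k\in[K]$,*
$$m\mathcal A\subseteq\mathcal C(W)\subseteq m\mathcal A^\delta,\tag{5}$$
$$(1-\delta)\,m\mathcal B\subseteq\mathcal C_{\{k\},\varepsilon}(W)\subseteq\mathcal C_F(W)\subseteq m\mathcal B^\delta.\tag{6}$$

Appendix A constructs the channels for both theorems and proves the inner bounds. Appendix B proves the outer bounds and the necessity of admissibility.

Take for $\mathcal A$ the simplex $\{\mathbf r\ge\mathbf 0:\sum_i r_i\le1\}$ and for $\mathcal B$ the cube $[0,1]^K$. By (5) and (6), the ratio of the sum capacities is then at least $(1-\delta)K/(1+K\delta)$. Together with (4), this gives the exact largest gain.

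**Corollary 1.** *For every $K\ge2$ and $\varepsilon\in(0,1]$,*
$$\sup_W\frac{\sigma(\mathcal C_F(W))}{\sigma(\mathcal C(W))}=\sup_W\frac{\sigma(\mathcal C_{\{1\},\varepsilon}(W))}{\sigma(\mathcal C(W))}=K,$$
*where $W$ ranges over all $K$-user MACs of positive sum capacity, or only over the deterministic ones.*

The channels of Theorem 2 come from a probabilistic argument and have large alphabets. The next theorem gives two explicit channels. The first approaches the factor $K$ as $q\to\infty$, and the second has binary inputs.

**Theorem 3.**

*(a) Let $q\ge2$, and let transmitter $i$ send $(u_i,v_i)\in\mathbb Z_q^2$. Let the output be $(z,\sum_i v_i)$, where $z=\mathbf u$ if $\sum_i u_i=0$ and $z=\bot$ otherwise, with sums taken in $\mathbb Z_q$. Then*
$$\sigma(\mathcal C(W))\le\log q+(K+1)\frac{\log e}{e},\qquad [0,\log q]^K\subseteq\mathcal C_{\{1\},1}(W).$$

*(b) Let $s=\lceil\log(K+1)\rceil$. Let $\mathsf H$ be an $s\times K$ matrix over $\mathbb F_2$ whose columns are distinct and nonzero, and whose first $s$ columns form the identity matrix. Each transmitter sends one bit. Let the output be $\mathbf x$ if $\mathsf H\mathbf x=\mathbf 0$, and $(\bot,\mathsf H\mathbf x)$ otherwise. Then*
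$$\sigma(\mathcal C(W))\le2\log K+3,\qquad \sigma(\mathcal C_{[s],1}(W))\ge\frac{K-s}{2}.$$

*In both cases the rates with feedback are achieved with zero error.*

In part (b), only about $\log K$ transmitters use feedback. The following bound shows that this number is nearly the smallest possible for such a gain.

**Theorem 4.** *For every MAC $W$ and every $\mathcal S\subseteq[K]$,*
$$\sigma(\mathcal C_{\mathcal S,1}(W))\le\Big(|\mathcal S|+\prod_{i\in\mathcal S}|\mathcal X_i|\Big)\,\sigma(\mathcal C(W)).$$

Gaarder and Wolf [7] discovered that feedback can enlarge the capacity region of a MAC, and Cover and Leung [8] gave the standard inner bound. The size of the gain has mainly been studied for Gaussian channels. Thomas [6] proved the factor two for any number of users. Pombra and Cover [9] and Ordentlich [10] treated colored noise. For white noise, Kramer [11] found the best constant, approximately $1.54$. Lapidoth and Wigger [12] showed that feedback enlarges the two-user Gaussian region however noisy it is. For general channels, the author knows of no earlier improvement of (4), and of no earlier example with a feedback gain above two.

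Large gains are known for other resources. Noorzad, Effros, Langberg and Ho [13] obtained them for two users helped by a node that knows both messages. Yao and Jafar [14] showed, with a "sum-product-lock" channel, that non-signaling assistance can multiply the sum capacity by a factor approaching $K$. Both resources are supplied from outside the channel, so these results do not decide the case of output feedback.

### Comments on the Achievability Scheme

In the channel of Theorem 2, each input consists of a payload, a share of a password, and an announcement of future payloads. The channel displays the payloads freely when the vector of their lengths lies in $m\mathcal A$. When it lies in $m\mathcal B\setminus m\mathcal A$, the payloads are displayed only if the password equals a short checksum of all of them. The channel also outputs the checksums of the announced payloads.

Announcements are repeated throughout a frame. One unerased feedback symbol therefore gives one transmitter every password for the next frame. The checksums occupy a number of bits that does not grow with $m$, and no transmitter decodes the message of another.

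A channel that displays only a random set of input pairs was introduced in [13]. The scheme of Theorem 3(a), in which one transmitter learns a sum through feedback and uses it to satisfy a linear relation, follows an idea of Heidari, Shirani and Pradhan [15].

### Comments on the Converse

Without feedback, the inputs at each time are independent. A payload that has large probability carries only $O(\log m)$ bits. If two payloads both have small probability, the transmitters can rarely guess the checksum. Thus, outside a rare event, either the lengths lie in $m\mathcal A$ or at most one transmitter delivers a substantial amount of information. The second alternative also gives a point of $m\mathcal A$, because the two regions have the same single-user rates.

The required property of the checksum is a variant of two-source extraction. Its proof uses the counting argument of Chor and Goldreich [16]; see also [13, Lemma 2]. The variant used here allows each password share to depend on the payload of its sender.

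### Discussion

#### Example 1: three users suffice to exceed the factor two

Take $K=3$ and $q=32$ in Theorem 3(a). The sum capacity is less than $7.13$ bits without feedback and at least $15$ bits with feedback to one transmitter.

The direct $K$-user extension of the Cover–Leung scheme cannot produce such a gain. In that scheme the inputs are independent given an auxiliary variable $Q$, and every transmitter decodes all the other messages. By (2), for each $k$,
$$\sum_{i\ne k}R_i\le I(\mathbf X_{-k};Y|X_k,Q)\le\sigma(\mathcal C(W)).$$
Summing over $k$ bounds its gain by $K/(K-1)$.

#### Example 2: binary inputs allow an exponential increase

Take $K=2^s-1$ in Theorem 3(b), so that $\mathsf H$ is the parity-check matrix of a Hamming code. For $K=1023$, feedback to ten transmitters raises the sum capacity from less than $23$ bits to more than $506$ bits.

More generally, consider binary-input MACs with any number of users, of which $s$ receive feedback. By Theorems 3(b) and 4, the largest gain lies between
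$$\frac{2^s-1-s}{4s+6}\qquad\text{and}\qquad 2^s+s.$$

#### Example 3: feedback can favor any prescribed groups of users

Let $\mathcal F$ be a family of subsets of $[K]$ that contains all singletons and is closed under taking subsets. Let $\mathcal A$ be the simplex, and let $\mathcal B$ be the convex hull of the indicator vectors of the members of $\mathcal F$. This pair is admissible. In the limit given by Theorem 1, time division is optimal without feedback. With feedback, a group of users can transmit simultaneously at their single-user rates exactly when the group belongs to $\mathcal F$.

## 4 Conclusions

The closure of the set of pairs of capacity regions of a $K$-user MAC, without and with feedback, is the set of admissible pairs. In particular, Thomas's factor $K$ cannot be reduced, even for deterministic channels with one unreliable feedback link.

Two finer questions are not settled here. The first is which pairs are attained exactly by a single channel. The second is the precise order of the largest gain for binary inputs, which lies between $\Omega(K/\log K)$ and $K$.

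## Appendix A: Proof of Achievability

This appendix constructs the channels of Theorems 1 and 2 and proves their inner bounds. Fix an admissible pair $(\mathcal A,\mathcal B)$ and numbers $\varepsilon\in(0,1]$, $\delta\in(0,1)$. Write $a_i=a_i(\mathcal A)=a_i(\mathcal B)$ and $\alpha=\max_i a_i$. Choose integers $L\ge2$ and $T\ge1$, not depending on $m$, such that
$$\frac{\alpha K^2}{L}\le\frac\delta2,\qquad(1-\varepsilon)^T\le\delta.\tag{7}$$

**Channel Construction.** The payload alphabet of transmitter $i$ is
$$\mathcal U_i=\{0,1,\dots,\lfloor2^{ma_i}\rfloor\}.$$
The length of a payload $u$ is $\ell(u)=\lfloor\log\max(u,1)\rfloor$. At most $2^{l+1}$ payloads have length $l$. Write $\boldsymbol\ell(\mathbf u)=(\ell(u_1),\dots,\ell(u_K))$.

Let $c:\mathcal U_1\times\dots\times\mathcal U_K\to\mathbb Z_L$ be a function, called the checksum. It is chosen in Appendix B. The inner bounds hold for every choice.

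The input of transmitter $i$ is
$$x_i=(u_i,\ j_i,\ v_{i,1},\dots,v_{i,T})\in\mathcal U_i\times\mathbb Z_L\times\mathcal U_i^T.$$
Its parts are the payload, the password share, and the announcement. Call the input vector *open* if at least one of the following holds:

- $\boldsymbol\ell(\mathbf u)\in m\mathcal A$;
- $\boldsymbol\ell(\mathbf u)\in m\mathcal B$ and $\sum_i j_i=c(\mathbf u)$ in $\mathbb Z_L$.

With $\mathbf v_\tau=(v_{1,\tau},\dots,v_{K,\tau})$, the output of $W$ is $y=(z,\mathbf h)$, where
$$z=\begin{cases}\mathbf u,&\text{if the input is open},\\ \bot,&\text{otherwise},\end{cases}\qquad\qquad\mathbf h=\big(c(\mathbf v_1),\dots,c(\mathbf v_T)\big).$$

Given $\mathbf r\in\mathcal B$, put $\mathcal V_i=\{0,1,\dots,\lfloor2^{mr_i}\rfloor\}\subseteq\mathcal U_i$. Then
$$\log|\mathcal V_i|>mr_i,\qquad\ell(u)\le mr_i\ \text{ for all }u\in\mathcal V_i.\tag{8}$$

**Transmission without Feedback.** Let $\mathbf r\in\mathcal A$. By (8), every input with payloads in $\mathcal V_1\times\dots\times\mathcal V_K$ is open. Uncoded transmission therefore achieves $m\mathbf r$. This proves the first inclusion in (5).

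Now let $\mathbf r\in\mathcal B$, and suppose that only transmitter $k$ receives feedback. Divide time into frames $0,1,\dots,F$ of $T$ channel uses each, so that $n=(F+1)T$.

**Codebook Generation.** Transmitter $i$ has $\lceil2^{nR_i}\rceil$ codewords. Each consists of $T$ payloads for each of the frames $1,\dots,F$. All payloads are drawn independently and uniformly from $\mathcal V_i$.

**Encoding.** For $f=1,\dots,F$, the transmitters proceed as follows.

1. In every channel use of frame $f-1$, each transmitter announces its $T$ payloads for frame $f$.
2. In frame $f$, each transmitter sends these payloads in order.
3. If transmitter $k$ received at least one unerased output of frame $f-1$, it knows the $T$ checksums for frame $f$ and sends them in order as its password shares. In this case frame $f$ is called *good*.

All fields not specified by these rules, including the shares of the other transmitters, are zero.

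**Decoding.** For each $i$, the receiver looks for the unique codeword that agrees with all payloads of transmitter $i$ displayed in frames $1,\dots,F$.

**Probability of Error Analysis.** Displayed payloads are always correct, so the transmitted codeword passes the decoder's test. By (8), all payloads of a good frame are displayed.

Whether a frame is good depends only on the feedback erasures in the preceding frame. The number $G$ of good frames is therefore independent of the codebooks and messages. It is binomial with parameters $F$ and $p=1-(1-\varepsilon)^T$. Given the good frames, a wrong codeword of transmitter $i$ agrees with the transmitted one on all of them with probability $|\mathcal V_i|^{-GT}$. For $0<\gamma<p$, the error probability averaged over the codebooks is thus at most
$$\Pr\big(G<(p-\gamma)F\big)+\sum_{i=1}^K2^{(F+1)TR_i}\,|\mathcal V_i|^{-(p-\gamma)FT}.$$
This tends to zero as $F\to\infty$ if $R_i<(p-\gamma)\log|\mathcal V_i|$ for all $i$. Letting $\gamma\to0$ and using (8) gives
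$$p\,m\mathcal B\subseteq\mathcal C_{\{k\},\varepsilon}(W).$$
Since $p\ge1-\delta$ by (7), the first inclusion in (6) follows. With perfect feedback the same scheme has $p=1$, so
$$m\mathcal B\subseteq\mathcal C_F(W).\tag{9}$$

**Removal of the Scale Factor.** Let $W'$ be the channel that delivers the output of $W$ with probability $1/m$, independently of the inputs, and delivers a new erasure symbol otherwise.

For $\mathbf r\in\mathcal A$, restricting the payloads to the sets $\mathcal V_i$ gives each user its own erasure channel of capacity $\frac1m\log|\mathcal V_i|>r_i$.

With perfect feedback, all transmitters can repeat their inputs until the output is not erased. For any $\gamma>0$, the law of large numbers shows that a code of length $n$ for $W$ is then completed within $(1+\gamma)mn$ uses of $W'$ with probability tending to one. Together with (9), these observations give
$$\mathcal A\subseteq\mathcal C(W'),\qquad\mathcal B\subseteq\mathcal C_F(W').\tag{10}$$

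## Appendix B: Proof of Converse

This appendix chooses the checksum, proves the outer bounds in (5) and (6), and completes the proof of Theorem 1. The first lemma is the usual cut-set bound.

**Lemma 1.** *For every MAC, every code with or without perfect feedback, and every $\mathcal D\subseteq[K]$,*
$$(1-P_e)\sum_{i\in\mathcal D}\log|\mathcal M_i|\le1+\sum_{t=1}^nI(\mathbf X_{\mathcal D,t};Y_t|\mathbf X_{\mathcal D^c,t}).$$

*Proof.* By Fano's inequality and the independence of the messages, the left side is at most
$$1+\sum_{t=1}^n I(\mathbf M_{\mathcal D};Y_t|\mathbf M_{\mathcal D^c},Y_1,\dots,Y_{t-1}).$$
The conditioning variables determine $\mathbf X_{\mathcal D^c,t}$. Together with $\mathbf M_{\mathcal D}$, they determine $\mathbf X_t$. Since the channel is memoryless, the $t$-th term is at most $H(Y_t|\mathbf X_{\mathcal D^c,t})-H(Y_t|\mathbf X_t)$. ∎

Taking $\mathcal D=\{i\}$ shows that
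$$a_i(\mathcal C_F(W))\le\max_{\mathbf x_{-i}}\ \max_{P_{X_i}}I(X_i;Y|\mathbf X_{-i}=\mathbf x_{-i}).$$
The right side is achieved without feedback by holding the other inputs constant. This proves (3).

**Choice of the Checksum.** Put $N=m^2$. Given a random variable $U_i$ on $\mathcal U_i$, call a value $u$ *light* if $\Pr(U_i=u)\le1/N$, and *heavy* otherwise. There are fewer than $N$ heavy values.

**Lemma 2.** *For every sufficiently large $m$ there is a function $c$ with the following property. Let the pairs $(U_i,J_i)\in\mathcal U_i\times\mathbb Z_L$, $i\in[K]$, be mutually independent, with arbitrary distributions. Let $E$ be the event that at least two of the $U_i$ take light values and that $\sum_iJ_i=c(\mathbf U)$. Then*
$$\Pr(E)\le K^2/L.$$

*Proof.* A *test* consists of:

- two indices $i<k$, and fixed payloads for all other indices;
- an element $b\in\mathbb Z_L$;
- sets $\mathcal P\subseteq\mathcal U_i$ and $\mathcal Q\subseteq\mathcal U_k$, each of size at most $N$;
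- maps $f:\mathcal P\to\mathbb Z_L$ and $g:\mathcal Q\to\mathbb Z_L$.

Its *score* is the number of pairs $(u_i,u_k)\in\mathcal P\times\mathcal Q$ for which $c(\mathbf u)=f(u_i)+g(u_k)+b$.

Draw the values of $c$ independently and uniformly from $\mathbb Z_L$. The score of a fixed test is binomial, with at most $N^2$ trials and success probability $1/L$. By Hoeffding's inequality, it exceeds $2N^2/L$ with probability at most
$$\exp(-2N^2/L^2)=\exp(-2m^4/L^2).$$
Every payload alphabet has size at most $\beta=2^{m\alpha+1}$. The number of tests is therefore at most
$$K^2\beta^KL\,(\beta L+1)^{2N}=\exp\big(O(m^3)\big).$$
Hence, for large $m$, some $c$ gives every test a score of at most $2N^2/L$. Fix such a $c$.

Now fix $i<k$ and condition on the pairs with all other indices. Let $b$ be the sum of their shares. By independence, the conditioning does not change the distributions of the two remaining pairs. Put
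$$\mu(u,j)=\Pr(U_i=u,J_i=j)\,\mathbb 1\{u\text{ is light}\},$$
and define $\mu'$ in the same way for index $k$. The conditional probability that $U_i$ and $U_k$ are both light and that the shares sum to $c(\mathbf U)$ is
$$\Phi(\mu,\mu')=\sum_{u_i,j,u_k,j'}\mu(u_i,j)\,\mu'(u_k,j')\,\mathbb 1\{c(\mathbf u)=j+j'+b\}.$$

The nonnegative function $\mu$ has total mass at most $1$, and $\sum_j\mu(u,j)\le1/N$ for each $u$. Under these constraints, a linear function of $\mu$ with nonnegative coefficients is maximized as follows. For each $u$, choose a share $f(u)$ with the largest coefficient. Then put mass $1/N$ on each of the $\min(N,|\mathcal U_i|)$ best pairs $(u,f(u))$.

Making this replacement first for $\mu$ and then for $\mu'$ does not decrease $\Phi$. The result is the score of a test divided by $N^2$. Therefore $\Phi(\mu,\mu')\le2/L$. Averaging over the conditioning and summing over the $K(K-1)/2$ pairs of indices proves the lemma. ∎

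From now on, $W$ is the channel of Appendix A with this checksum.

**A Bound for One Channel Use.** For any joint distribution of the inputs, define lightness from the marginal distributions of the payloads. Define the random vector $\boldsymbol\Lambda$ by
$$\Lambda_i=\ell(U_i)\,\mathbb 1\{\text{the input is open and }U_i\text{ is light}\}.$$

**Lemma 3.** *For every joint distribution of the inputs and every $i\in[K]$,*
$$I(X_i;Y|\mathbf X_{-i})\le\mathbb E[\Lambda_i]+\rho_m,$$
*where $\rho_m=T\log L+\log(m\alpha+3)+\log N+1$.*

*Proof.* Let $Z_i=U_i$ if the input is open, and $Z_i=\bot$ otherwise. Given $\mathbf X_{-i}$, the output is determined by $Z_i$ and the $T$ checksums. Thus
$$I(X_i;Y|\mathbf X_{-i})\le T\log L+H(Z_i).$$
Let $\Gamma$ record which of the following occurs: the input is not open; it is open and $U_i$ is heavy; or it is open and $U_i$ is light. In the last case, let $\Gamma$ also record $\ell(U_i)$. Then $\Gamma$ takes at most $m\alpha+3$ values.

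Given $\Gamma$, the number of possible values of $Z_i$ in the three cases is at most $1$, $N$, and $2^{\ell(U_i)+1}$, respectively. Consequently,
$$H(Z_i)\le H(\Gamma)+H(Z_i|\Gamma)\le\log(m\alpha+3)+\log N+1+\mathbb E[\Lambda_i].$$
∎

Since $\rho_m=O(\log m)$, take $m$ large enough that $\rho_m\le m\delta/2$. Write $\mathbf I$ for the vector with components $I(X_i;Y|\mathbf X_{-i})$.

**Proof of the Outer Bound in (6).** If the input is open, then $\mathbf 0\le\boldsymbol\Lambda\le\boldsymbol\ell(\mathbf U)$ and $\boldsymbol\ell(\mathbf U)\in m\mathcal B$. Otherwise $\boldsymbol\Lambda=\mathbf 0$. Thus $\boldsymbol\Lambda$ always lies in $m\mathcal B$, and by convexity so does its mean. Lemma 3 gives
$$\mathbf I\in m\mathcal B^\delta\quad\text{for every input distribution}.\tag{11}$$
Apply Lemma 1 to each singleton, divide by $n$, and let $n\to\infty$ with $P_e\to0$. Since $m\mathcal B^\delta$ is a region, (11) implies $\mathcal C_F(W)\subseteq m\mathcal B^\delta$.

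**Proof of the Outer Bound in (5).** Let the inputs be independent, and let $E$ be the event of Lemma 2. Outside $E$, one of three cases occurs.

1. The input is not open. Then $\boldsymbol\Lambda=\mathbf 0\in m\mathcal A$.
2. The vector $\boldsymbol\ell(\mathbf U)$ lies in $m\mathcal A$. Then so does $\boldsymbol\Lambda$.
3. The input is open and $\sum_iJ_i=c(\mathbf U)$. Since $E$ does not occur, at most one payload is light. Hence $\boldsymbol\Lambda$ has at most one nonzero component, say $\Lambda_i\le ma_i$. As $a_i=a_i(\mathcal A)$, it follows again that $\boldsymbol\Lambda\in m\mathcal A$.

By convexity, $\mathbb E[\boldsymbol\Lambda\,\mathbb 1_{E^c}]\in m\mathcal A$. On the other hand, Lemma 2 and (7) give
$$\mathbb E[\Lambda_i\mathbb 1_E]\le m\alpha\,\frac{K^2}{L}\le\frac{m\delta}{2}.$$
Lemma 3 now yields
$$\mathbf I\in m\mathcal A^\delta\quad\text{for all independent inputs}.\tag{12}$$
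Without feedback, the inputs at each time are functions of independent messages. Lemma 1 and (12) therefore give $\mathcal C(W)\subseteq m\mathcal A^\delta$. This completes the proof of Theorem 2. ∎

**Proof of Theorem 1.** Inclusion of regions and equality of single-user rates are preserved under Hausdorff limits. Admissibility is thus necessary, by (1) and (3).

For sufficiency, consider the channel $W'$ of Appendix A. Its erasures are independent of the inputs, so for each input distribution its vector of conditional mutual informations is $\mathbf I/m$. Lemma 1 and (10)–(12) give
$$\mathcal A\subseteq\mathcal C(W')\subseteq\mathcal A^\delta,\qquad\mathcal B\subseteq\mathcal C_F(W')\subseteq\mathcal B^\delta.$$
Letting $\delta\to0$ completes the proof. ∎

## Appendix C: Proofs of Theorems 3 and 4

**Proof of Theorem 3(a).** At time $t$, each transmitter places a new message symbol in $v_{i,t}$. The output contains $b_t=\sum_iv_{i,t}$. At time $t+1$, the transmitters send
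$$u_{1,t+1}=v_{1,t}-b_t,\qquad u_{i,t+1}=v_{i,t}\quad(i\ge2).$$
These symbols sum to zero and are displayed. The receiver knows $b_t$, so it recovers every $v_{i,t}$. Each transmitter thus delivers $n-1$ symbols without error in $n$ channel uses, and only transmitter $1$ uses feedback.

For the bound without feedback, let the inputs be independent, and let $p_i$ be the distribution of $U_i$. The function $\varphi(p)=-p\log p$ is at most $(\log e)/e$ on $[0,1]$. The entropy of the first part of the output is
$$H(Z)=\varphi\big(\Pr(Z=\bot)\big)+\sum_{i=1}^K\ \sum_{\mathbf u:\,\sum_l u_l=0}\varphi\big(p_i(u_i)\big)\prod_{l\ne i}p_l(u_l).$$
In the $i$-th inner sum, each value of $\mathbf u_{-i}$ occurs exactly once. That sum is therefore an average of values of $\varphi$. Hence $H(Z)\le(K+1)(\log e)/e$. The claim follows from $H(Y)\le\log q+H(Z)$ and (2). ∎

**Proof of Theorem 3(b).** Use the channel twice. In the first use, transmitters $1,\dots,s$ send zero and each of the others sends one message bit. The output reveals the syndrome $\mathsf H\mathbf x$, whether or not it is zero. In the second use, the message bits are repeated and transmitters $1,\dots,s$ send the bits of this syndrome. The new input has syndrome zero and is displayed. Thus $K-s$ bits are delivered without error in two channel uses.

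For the bound without feedback, let $P$ be a product distribution on $\mathbb F_2^K$. Let $x_i^*$ be a most likely value of $X_i$, and let $d(\mathbf x)$ be the Hamming distance from $\mathbf x$ to $\mathbf x^*$. Let $\mathcal G$ be the kernel of $\mathsf H$. Since the columns of $\mathsf H$ are distinct and nonzero, distinct elements of $\mathcal G$ are at distance at least three.

For $\mathbf x\in\mathcal G$, changing any one of the $d(\mathbf x)$ components in which it differs from $\mathbf x^*$ produces a vector of probability at least $P(\mathbf x)$. By the distance property, all vectors produced in this way are distinct. Therefore
$$\sum_{\mathbf x\in\mathcal G}P(\mathbf x)\,d(\mathbf x)\le1.\tag{13}$$

Assign to each output a weight $w$. The output $\mathbf x\in\mathcal G$ has weight $K^{-d(\mathbf x)}$, and each of the $2^s-1$ other outputs has weight $1/K$. Since $2^s\le2K$, the total weight is at most
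$$\Big(1+\frac1K\Big)^K+\frac{2^s-1}{K}\le e+2.$$
Nonnegativity of relative entropy and (13) give
$$\begin{aligned}H(Y)&\le\log(e+2)+\mathbb E\Big[\log\frac1{w(Y)}\Big]\\&=\log(e+2)+\Big(\Pr(\mathbf X\notin\mathcal G)+\sum_{\mathbf x\in\mathcal G}P(\mathbf x)d(\mathbf x)\Big)\log K\\&\le3+2\log K.\end{aligned}$$
The claim follows from (2). ∎

**Proof of Theorem 4.** By (3), each transmitter in $\mathcal S$ has rate at most $\sigma(\mathcal C(W))$. It remains to bound the sum rate of the set $\mathcal D=\mathcal S^c$.

Fix a code and a time $t$, and let $P$ be the joint distribution of the inputs at that time. Its marginal $P_{\mathcal D}$ is a product distribution, because the transmitters in $\mathcal D$ receive no feedback. For each $\mathbf x_{\mathcal S}$, define
$$Q_{\mathbf x_{\mathcal S}}=\sum_{\mathbf x_{\mathcal D}}P_{\mathcal D}(\mathbf x_{\mathcal D})\,W(\cdot|\mathbf x_{\mathcal S},\mathbf x_{\mathcal D}).$$
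With $D(\cdot\|\cdot)$ denoting relative entropy,
$$\begin{aligned}I(\mathbf X_{\mathcal D};Y|\mathbf X_{\mathcal S})&\overset{(a)}\le\sum_{\mathbf x}P(\mathbf x)\,D\big(W(\cdot|\mathbf x)\,\big\|\,Q_{\mathbf x_{\mathcal S}}\big)\\&\overset{(b)}\le\sum_{\mathbf x_{\mathcal S}}\ \sum_{\mathbf x_{\mathcal D}}P_{\mathcal D}(\mathbf x_{\mathcal D})\,D\big(W(\cdot|\mathbf x)\,\big\|\,Q_{\mathbf x_{\mathcal S}}\big)\\&\overset{(c)}\le\sigma(\mathcal C(W))\prod_{i\in\mathcal S}|\mathcal X_i|.\end{aligned}$$
Step (a) holds because the true conditional output distribution minimizes the average relative entropy. Step (b) uses $P(\mathbf x)\le P_{\mathcal D}(\mathbf x_{\mathcal D})$. In step (c), each inner sum is the mutual information produced by independent inputs with $\mathbf x_{\mathcal S}$ held constant, so (2) applies. Lemma 1 completes the proof. ∎
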